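\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\eps}{\varepsilon}

\title[The gelation threshold with size-dependent diffusion]{The gelation threshold for coagulation-fragmentation systems with size-dependent diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the discrete coagulation-fragmentation system in which clusters of size $i$ diffuse at a rate $d_i$ comparable to $i^{-\gamma}$, $\gamma\geq0$. We treat it as an infinite reaction-diffusion system with linear intermediate sums. In every dimension we construct global mass conserving solutions when the coagulation rates satisfy $a_{ij}\leq K(i+j)(d_i+d_j)$. For $\gamma>0$ and dimension at least two this growth is optimal: if an additional factor $\min\{i,j\}^\eps$ is allowed, mass can be lost in finite time. The rates in our example are strictly sublinear, so the gelation is caused by the dependence of diffusion on size. We also obtain bounded classical solutions and uniqueness. Applications include Smoluchowski's Brownian kernel with Stokes--Einstein diffusion and fragmentation.
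\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Consider clusters of sizes $i=1,2,\ldots$ which diffuse, merge and break in a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\geq1$. Their concentrations solve
\begin{equation}\label{sys}
\begin{cases}
\partial_tc_i-d_i\Delta c_i=Q_i^+(c)-Q_i^-(c)+F_i(c),&x\in\Omega,\ t>0,\\
\nabla c_i\cdot\nu=0,&x\in\partial\Omega,\ t>0,\\
c_i(x,0)=c_i^0(x),&x\in\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer normal and
\[
Q_i^+=\frac12\sum_{j<i}a_{j,i-j}c_jc_{i-j},\qquad Q_i^-=c_i\sum_{j\geq1}a_{ij}c_j,\qquad F_i=\sum_{j>i}B_j\beta_{ji}c_j-B_ic_i.
\]
Throughout the paper we assume the following.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} $a_{ij}=a_{ji}\geq0$, $B_j\geq0$, $\beta_{ji}\geq0$, $B_1=0$, and $\sum_{i<j}i\beta_{ji}=j$ for $j\geq2$.
\item\label{A2} For every $i$, $B_j\beta_{ji}/j\to0$ as $j\to\infty$.
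\item\label{A3} $C^{-1}i^{-\gamma}\leq d_i\leq Ci^{-\gamma}$ for some $\gamma\geq0$ and $C\geq1$.
\item\label{A4} $c_i^0\geq0$, and $\rho^0=\sum_iic_i^0$ belongs to $L^\infty(\Omega)$.
\end{enumerate}

By \eqref{A1}, each reaction preserves mass. Condition \eqref{A2} is the usual one in the existence theory \cite{LM02,CDF10a}. In \eqref{A3}, the value $\gamma=0$ allows any sequence between two positive constants, while the Stokes--Einstein law in $\mathbb R^3$ corresponds to $\gamma=1/3$. For $L\in\mathbb N\cup\{0,\infty\}$ we put
\[
\rho_L=\sum_{i\leq L}ic_i,\qquad\sigma_L=\sum_{i\leq L}id_ic_i,\qquad\rho=\rho_\infty,\qquad\sigma=\sigma_\infty.
\]
Formally $\partial_t\rho=\Delta\sigma$, so that the mass $\int_\Omega\rho\,dx$ is constant. This can fail because mass reaches infinite size in finite time, which is called \emph{gelation}.

Without diffusion, the threshold for gelation is linear growth of the kernel. Mass conserving solutions exist if $a_{ij}\leq K(i+j)$ \cite{BC90}, while kernels such as $(ij)^{\lambda/2}$ with $1<\lambda\leq2$ produce a gel \cite{EMP02}. We ask where the threshold lies for \eqref{sys}. The closest results known to us are the following.
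\begin{itemize}
\item Weak solutions exist for arbitrary positive $d_i$ if $a_{ij}/j\to0$ for each $i$ \cite{LM02}. This excludes $a_{ij}=i+j$ and leaves mass conservation undecided. Mass conserving solutions were obtained in \cite{Wrz02} when all large clusters diffuse at the same rate.
\item For pure coagulation in $\mathbb R^n$, Hammond and Rezakhanlou \cite{HR07} proved moment bounds and mass conservation if $a_{ij}=o\big((i+j)(d_i+d_j)\big)$ as $i+j\to\infty$. For nonincreasing $d_i$ they also obtained boundedness and uniqueness, and they reached linear kernels if moreover $\inf d_i>0$. Their pointwise estimate uses that a particle can only slow down, which is false in the presence of fragmentation.
\item With fragmentation, mass conservation was proved by $L^2$ duality in \cite{CDF10a}, for $\gamma=0$ and $a_{ij}\leq(i+j)\vartheta(i/j)$, $j\leq i$, where $\vartheta$ is bounded and vanishes at infinity. A version for degenerate diffusion is given in \cite{CDF10b}.
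\item For $d_i$ converging to a positive limit, $L^p$ bounds on moments were shown in \cite{BDF17} for strictly sublinear coagulation, and in \cite{Bre18} with strong fragmentation.
\end{itemize}
To our knowledge two questions have remained open. The first is whether \eqref{sys} has a mass conserving solution at the critical growth $(i+j)(d_i+d_j)$, even for $\gamma=0$ and $a_{ij}=i+j$. The second is whether the factor $d_i+d_j$ is needed at all, that is, whether diffusion can produce a gel. We answer both affirmatively.

Our starting point is the method of Morgan and Tang \cite{MT20} for finite systems. They assume only that triangular \emph{intermediate sums} of the nonlinearities grow slowly, and pass estimates from one sum to the next by duality. System \eqref{sys} has infinitely many such sums. Coagulation only removes mass from the sizes $i\leq L$, and hence
\begin{equation}\label{sum}
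\partial_t\rho_L-\Delta\sigma_L\leq S_L:=\sum_{j>L}\sum_{i\leq L}iB_j\beta_{ji}c_j\leq C_L\rho,\qquad L\in\mathbb N.
\end{equation}
The right-hand side is linear and does not involve $a_{ij}$. We measure the growth of the kernel by
\[
\kappa_j=\sup_{i\geq j}\frac{a_{ij}}{i\,d_j}.
\]
By \eqref{A3}, $(\kappa_j)$ is bounded if and only if $a_{ij}\leq K(i+j)(d_i+d_j)$ for some $K$. Weak solutions are understood as in Definition \ref{def}.

\begin{theorem}[Global existence and mass conservation]\label{thm1}
Assume \eqref{A1}--\eqref{A4} and $\sup_j\kappa_j<\infty$. Then \eqref{sys} has a global weak solution, and every weak solution satisfies
\[
\int_\Omega\rho(t)\,dx=\int_\Omega\rho^0\,dx\qquad\text{for all }t\geq0.
\]
\end{theorem}

The next result concerns data which decay rapidly in size, namely
\begin{equation}\label{data}
\sup_ii^k\|c_i^0\|_{L^\infty(\Omega)}<\infty\qquad\text{for all }k\in\mathbb N.
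\end{equation}

\begin{theorem}[Boundedness and uniqueness]\label{thm2}
In the setting of Theorem \ref{thm1}, assume \eqref{data} and $B_i\leq Ci^q$ for some $q\geq0$. If $\gamma>0$, assume also that $\kappa_j\to0$ and that $(d_i)$ is nonincreasing. Then the weak solution is unique, it is classical for $t>0$, and
\begin{equation}\label{bounded}
\sup_ii^k\|c_i\|_{L^\infty(\Omega\times(0,T))}<\infty\qquad\text{for all }k\in\mathbb N,\ T>0.
\end{equation}
\end{theorem}

The last result shows that the growth in Theorem \ref{thm1} cannot be increased by any power.

\begin{theorem}[Gelation induced by diffusion]\label{thm3}
Let $n\geq2$, let $(d_i)$ satisfy \eqref{A3} with $\gamma>0$, and let $\eps>0$. There exist $\lambda<1$, coefficients satisfying \eqref{A1}, \eqref{A2} and
\[
\kappa_j\leq Cj^\eps,\qquad a_{ij}\leq(i+j)^\lambda,\qquad B_i\leq i^\eps,
\]
and nonzero data satisfying \eqref{A4} and \eqref{data}, such that \eqref{sys} has a global weak solution and every weak solution satisfies
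\[
\int_0^1\!\int_\Omega\rho\,dxdt\leq\frac12\int_\Omega\rho^0\,dx.
\]
\end{theorem}

\begin{remark}[Sharpness and scope]\hfill
\begin{itemize}
\item For $n\geq2$ and $\gamma>0$, the condition $a_{ij}\leq Kij^\mu$, $j\leq i$, excludes gelation if and only if $\mu\leq-\gamma$. In this scale the critical homogeneity is $1-\gamma$, which equals $2/3$ for the Stokes--Einstein law.
\item Keep the rates and data of Theorem \ref{thm3}, and replace $(d_i)$ by any sequence between two positive constants. Then the solution is classical and conserves mass, by Theorems \ref{thm1} and \ref{thm2}.
\item The example uses fragmentation and a specially constructed kernel. We do not determine the threshold for $n=1$, for pure coagulation, or in the narrower scale $a_{ij}\leq K(i+j)^\lambda$.
\end{itemize}
\end{remark}

The proofs have the following structure.
\begin{description}
\item[\normalfont\itshape Step 1] The time integral of $\sigma$ and the potential of $\rho$ are bounded. Duality applied to \eqref{sum} then puts each $c_i$ in every $L^p$, $p<\infty$.
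\item[\normalfont\itshape Step 2] The potential of each intermediate sum $\rho_L$ is small at small scales.
\item[\normalfont\itshape Step 3] From these potentials we build test functions for the mass of the large clusters. They absorb the critical coagulation term, which gives Theorem \ref{thm1}.
\item[\normalfont\itshape Step 4] For Theorem \ref{thm2} with $\gamma>0$, we group the sizes into blocks with nearly equal diffusion. Size $i$ is reached after $O(\log i)$ blocks, so the duality constants grow only polynomially in $i$. For $\gamma=0$ we use Step 2 instead.
\item[\normalfont\itshape Step 5] For Theorem \ref{thm3}, tiny populations of large and almost immobile clusters gather the mass on smaller and smaller sets. The increasing density makes up for the slow kernel.
\end{description}

Several ingredients come from elsewhere. The duality estimate for nearly equal diffusion is from \cite{CDF14}, and was applied to coagulation in \cite{BDF17}. Step 2 is a one-sided version of the H\"older estimates in \cite{CGV19,FMT20,BDD25}. Pairing a moment with the potential of the mass is due to \cite{HR07}, and the use of smallness follows Khas'minskii's lemma \cite{Kha59}. The sets in Step 5 are modelled on the perforated domains of \cite{CM82}.

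\medskip
\noindent\textbf{Organization.} Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:exist}, \ref{sec:bound} and \ref{sec:gel}. Section \ref{sec:appl} treats three classical models.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $\Omega_T=\Omega\times(0,T)$. We write $\int$ and $\iint$ for integrals over $\Omega$ and $\Omega_T$, and $\|\cdot\|_p$ and $\|\cdot\|_{p,T}$ for the norms of $L^p(\Omega)$ and $L^p(\Omega_T)$.
\item $e^{s\Delta}$ is the Neumann heat semigroup and $P_s=\int_0^se^{r\Delta}dr$. Thus $\Delta P_sz=e^{s\Delta}z-z$.
\item In Sections \ref{sec:exist} and \ref{sec:bound}, constants may depend on $T$, $\Omega$, the coefficients and the data, but never on the truncation parameter $N$ introduced below.
\end{itemize}

\section{Global existence}\label{sec:exist}

\begin{definition}[Weak solutions]\label{def}
A sequence $0\leq c_i\in C([0,\infty);L^1(\Omega))$ is a weak solution of \eqref{sys} if $\rho\in L^\infty(0,T;L^1(\Omega))$ and $Q_i^\pm(c)\in L^1(\Omega_T)$ for all $T$, each equation holds in the sense of Duhamel's formula, and
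\begin{equation}\label{adm}
\int\rho(t)\varphi\leq\int\rho^0\varphi+\int_0^t\!\!\int\sigma\Delta\varphi
\end{equation}
for all $t\geq0$ and all $0\leq\varphi\in C^2(\overline\Omega)$ with $\nabla\varphi\cdot\nu=0$.
\end{definition}

Inequality \eqref{adm} allows gelation but forbids the creation of mass at infinite size. Without fragmentation it follows from \eqref{sum}.

We use the following standard facts. See \cite{Lam87} for (a), \cite{GS11} for (c) and \cite{Pie10} for (d).

\begin{lemma}[Heat equation]\label{heat}\hfill
\begin{enumerate}[label=(\alph*)]
\item Let $1<p<\infty$ and $D>0$. The Neumann solution of $\partial_t\varphi+D\Delta\varphi=-\theta$, $\varphi(T)=0$, satisfies $D\|\Delta\varphi\|_{p',T}\leq C_p\|\theta\|_{p',T}$, with $C_p\geq1$ independent of $D$ and $T$.
\item For $0<s\leq1$, $\|e^{s\Delta}z\|_\infty+\sqrt s\,\|\nabla e^{s\Delta}z\|_\infty\leq Cs^{-n/(2p)}\|z\|_p$.
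\item (Harnack) For $\Lambda\geq2$ there is $\delta>0$ such that $e^{r\Delta}z\geq\delta e^{s\Delta}z$ whenever $z\geq0$ and $2s\leq r\leq\min\{\Lambda s,1\}$.
\item The map from the initial value and the source to the solution of the heat equation is compact from $L^1(\Omega)\times L^1(\Omega_T)$ to $L^1(\Omega_T)$.
\end{enumerate}
\end{lemma}

To truncate \eqref{sys}, replace $a_{ij}$ by $a_{ij}\mathbf1_{i+j\leq N}$ and set $c_i=0$ for $i>N$. The resulting finite system is polynomial and quasi-positive, conserves mass, and has linear intermediate sums. Such a system has a global nonnegative classical solution, bounded on each $\Omega_T$ \cite[Theorem 1.2 with $r=1$]{MT20}. We denote it by $c^N$ and call it the \emph{truncated solution}. It satisfies $\partial_t\rho=\Delta\sigma$, so \eqref{sum} also holds for $L=\infty$ with $S_\infty=0$. Statements below about weak solutions apply to $c^N$ uniformly in $N$.

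\begin{lemma}\label{potential}
For a weak solution, let $W(t)=\int_0^t\sigma$. Then
\begin{equation}\label{pot}
W+P_1\rho\leq C\quad\text{in }\Omega_T,
\end{equation}
and, with $C_0$ depending only on $\Omega$, $T$ and $\sup d_i$,
\begin{equation}\label{L2}
\iint\sigma\rho\leq C_0\|\rho^0\|^2_{H^1(\Omega)'}.
\end{equation}
\end{lemma}

\begin{proof}
Taking $\varphi=1$ in \eqref{adm} gives $\|\rho(t)\|_1\leq\|\rho^0\|_1$, so $\|W(t)\|_1\leq T\|\rho^0\|_1\sup d_i$. Taking the heat kernel gives
\begin{equation}\label{smoothed}
e^{s\Delta}\rho(t)\leq e^{s\Delta}\rho^0+\Delta W_s(t),\qquad W_s:=e^{s\Delta}W.
\end{equation}
Integration over $s\in(0,1)$ yields $P_1\rho+W\leq\|\rho^0\|_\infty+e^\Delta W$, which proves \eqref{pot}. Next multiply \eqref{smoothed} by $\partial_tW_s=e^{s\Delta}\sigma$ and integrate. By Poincar\'e's inequality,
\[
\iint e^{s\Delta}\rho\,e^{s\Delta}\sigma+\frac12\|\nabla W_s(T)\|_2^2\leq C(\Omega)\|\rho^0\|_{H^1(\Omega)'}\big(\|\nabla W_s(T)\|_2+\|W(T)\|_1\big).
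\]
Young's inequality and Fatou's lemma as $s\to0$ give \eqref{L2}.
\end{proof}

Estimate \eqref{L2} is the $L^2$ duality bound used in \cite{CDF10a,CDF10b}. The next proposition is the induction step of \cite{MT20}, carried out for a block of sizes at once.

\begin{proposition}[Duality for intermediate sums]\label{block}
Let $c$ be a weak solution and $1<p<\infty$. Then $\|\rho_L\|_{p,T}\leq C_{L,p}$ for each $L\in\mathbb N$. Moreover, let $\eta=1/(2C_p)$, $0\leq l\leq L$ and $0<D\leq\sup d_i$. If $(1-\eta)D\leq d_i\leq D$ for $l<i\leq L$, then
\begin{equation}\label{blockest}
D\|\rho_L\|_{p,T}\leq C\big(1+\|\sigma_l\|_{p,T}+D\|\rho_l\|_{p,T}+\|P_1S_L\|_{p,T}\big),
\end{equation}
with $C$ independent of $l$, $L$ and $D$.
\end{proposition}

\begin{proof}
Let $0\leq\theta\in C_c^\infty(\Omega_T)$ with $\|\theta\|_{p',T}=1$, and let $\varphi\geq0$ be as in Lemma \ref{heat}(a). Testing \eqref{sum} with $\varphi$ gives
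\[
\iint\rho_L\theta\leq\int\rho^0\varphi(0)+\iint S_L\varphi+\iint(\sigma_L-D\rho_L)\Delta\varphi.
\]
The first term is at most $\|\rho^0\|_\infty\|\theta\|_{1,T}$. For the second, we use $S_L=e^\Delta S_L-\Delta P_1S_L$, $\|S_L\|_1=\|P_1S_L\|_1$ and $\|\varphi\|_{p',T}\leq T$. They bound it by $CD^{-1}\|P_1S_L\|_{p,T}$. Hence
\begin{equation}\label{dual}
D\|\rho_L\|_{p,T}\leq C\big(1+\|P_1S_L\|_{p,T}\big)+C_p\|\sigma_L-D\rho_L\|_{p,T}.
\end{equation}
For $D=d_L$ the last term involves only $c_1,\ldots,c_{L-1}$, and $P_1S_L\leq C_L$ by \eqref{sum} and \eqref{pot}. The first claim follows by induction on $L$. For the second, insert $|\sigma_L-D\rho_L|\leq\eta D\rho_L+\sigma_l+D\rho_l$ into \eqref{dual} and absorb the term with $\eta$, which is now known to be finite.
\end{proof}

\begin{lemma}[Small potentials]\label{kato}
Let $L\in\mathbb N$, or let $L=\infty$ and $\gamma=0$. There are $\alpha\in(0,1)$ and $C$, depending on $L$, such that the truncated solutions satisfy
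\begin{equation}\label{katoest}
P_s\rho_L+s\,e^{s\Delta}\rho_L\leq Cs^\alpha\quad\text{in }\Omega_T,\qquad0<s\leq1.
\end{equation}
Moreover $\|P_sS_L\|_{\infty,T}\to0$ as $s\to0$, uniformly in $N$.
\end{lemma}

\begin{proof}
Let $0<d_-\leq d_+$ be the infimum and supremum of $d_i$ over $i\leq L$. Put $\Lambda=1+d_+/d_-$ and $\omega(s)=\|P_s\rho_L\|_{\infty,T}$. Fix $t\leq T$ and $s\leq\Lambda^{-2}$, and let $\tau=s/d_-$. For $\max\{0,t-\tau\}\leq t'\leq t$ define
\[
\Theta(t')=\int_{r_-}^{r_+}e^{r\Delta}\rho_L(t')\,dr,\qquad r_-=d_-(t-t'),\quad r_+=s+d_+(t-t').
\]
By \eqref{sum} and \eqref{pot},
\[
\Theta'\leq e^{r_+\Delta}(\sigma_L-d_+\rho_L)-e^{r_-\Delta}(\sigma_L-d_-\rho_L)+P_1S_L\leq C.
\]
If $t\leq\tau$, this gives $P_s\rho_L(t)=\Theta(t)\leq Cs$. Otherwise, with $z=\rho_L(t-\tau)$, it gives
\[
P_s\rho_L(t)\leq\int_s^{\Lambda s}e^{r\Delta}z\,dr+Cs.
\]
By Lemma \ref{heat}(c), $\int_{\Lambda s}^{\Lambda^2s}e^{r\Delta}z\,dr\geq\delta\int_s^{\Lambda s}e^{r\Delta}z\,dr$. The sum of these two integrals is at most $P_{\Lambda^2s}z$, and therefore
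\[
\omega(s)\leq(1+\delta)^{-1}\omega(\Lambda^2s)+Cs.
\]
Since $\omega$ is nondecreasing and $\omega(1)\leq C$, iteration gives $\omega(s)\leq Cs^\alpha$. For $s\leq1/3$, Lemma \ref{heat}(c) gives $s\,e^{s\Delta}\rho_L\leq CP_{3s}\rho_L$. For larger $s$ we use Lemma \ref{heat}(b). This proves \eqref{katoest}.

Finally, by \eqref{A2}, for each $\eps>0$ there is $L'\in\mathbb N$ with $S_L\leq\eps\rho+C_L\rho_{L'}$. The last claim follows from \eqref{pot} and from \eqref{katoest} for $L'$.
\end{proof}

We turn to the large clusters. For integers $k\geq2$ and $M\geq1$ let
\[
g(i)=i\min\{1,i/M\}^{k-1},\qquad R_M=\sum_ig(i)c_i,\qquad\Sigma_M=\sum_id_ig(i)c_i.
\]
Note that $\sum_{i\geq M}ic_i\leq R_M\leq\rho$. The weight $h(i)=i-g(i)$ has finite support. Since $h(i)/i$ is nonincreasing, \eqref{A1} gives $\sum_ih(i)F_i\geq0$. Hence every weak solution satisfies
\begin{equation}\label{head}
\partial_t(\rho-R_M)-\Delta(\sigma-\Sigma_M)\geq-J_M,
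\end{equation}
where
\[
J_M=\frac12\sum_{i,j}a_{ij}\big(g(i+j)-g(i)-g(j)\big)c_ic_j\geq0.
\]
The bracket vanishes if $i,j\geq M$. For $j\leq i$ we have $g(i+j)\leq(1+j/i)^kg(i)$, so the bracket is at most $2^k(j/i)g(i)$. Thus
\begin{equation}\label{flux}
J_M\leq2^kR_M\sum_{j\leq M}\kappa_j\,jd_jc_j\leq K_1\sigma_MR_M,\qquad K_1:=2^k\sup_j\kappa_j.
\end{equation}
For truncated solutions, \eqref{head} and \eqref{sum} give
\begin{gather}
\partial_tR_M\leq\Delta\Sigma_M+J_M,\label{tail}\\
\partial_tP_s\rho_L\leq e^{s\Delta}\sigma_L-\sigma_L+P_sS_L,\qquad\Delta P_s\rho_L\leq e^{s\Delta}\rho_L\qquad(L\leq\infty).\label{test}
\end{gather}

\begin{proposition}[Moments]\label{moments}
Let $\sup\kappa_j<\infty$, and assume that $\gamma=0$ or $\kappa_j\to0$. For each $k\geq2$, the truncated solutions satisfy
\[
\sup_{t\leq T}\int R_M(t)+\iint\sigma R_M\leq C_k\int R_M(0),
\]
with $C_k$ independent of $M$.
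\end{proposition}

\begin{proof}
By \eqref{pot}, we can fix $\mu>0$ with $\mu P_1\rho\leq1$. If $\gamma=0$, take $L=\infty$. Otherwise take $L\in\mathbb N$ such that $2^k\kappa_j\leq\mu/6$ for $j>L$. In both cases
\[
J_M\leq\Big(\frac\mu6\sigma+K_1\sigma_L\Big)R_M.
\]
By Lemma \ref{kato}, there is $s\in(0,1]$ with $3K_1P_s\rho_L\leq1$. The function $\Phi=1+\mu P_1\rho+3K_1P_s\rho_L$ satisfies the Neumann condition. By \eqref{test} and Lemma \ref{heat}(b),
\[
1\leq\Phi\leq3,\qquad\partial_t\Phi\leq C-\mu\sigma-3K_1\sigma_L,\qquad\Delta\Phi\leq C.
\]
We test \eqref{tail} with $\Phi$ and use $\Sigma_M\leq CR_M$ to get
\[
\frac d{dt}\int R_M\Phi\leq C\int R_M\Phi-\frac\mu2\int\sigma R_M.
\]
Gronwall's lemma concludes the proof.
\end{proof}

In the remaining case the intermediate sizes carry no small factor $\kappa_j$. We use instead that large clusters hardly move.

\begin{proposition}[Critical growth with degenerate diffusion]\label{critical}
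Let $\sup\kappa_j<\infty$, $\gamma>0$ and $k=2$. Along a subsequence of the truncated solutions, for all $T>0$ and $l\in\mathbb N$,
\begin{equation}\label{tight}
\lim_{M\to\infty}\limsup_{N\to\infty}\Big(\sup_{t\leq T}\int R_M^N(t)+\iint\sigma_l^NR_M^N\Big)=0.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider integer $T$. By \eqref{L2} and a diagonal argument, we may assume that the limits $b_j=\lim_N\iint jd_jc_j^N\rho^N$ exist for all $j$ and $T$. They satisfy $\sum_jb_j<\infty$.

Fix $L\geq l$ and omit the index $N$. By Lemma \ref{kato}, there is $s=s(L)\in(0,1]$ with $P_sS_L\leq1$. Put
\[
\Psi=t+e^{s\Delta}W-P_s\rho_L,\qquad\Phi=e^{-(K_1+1)\Psi}.
\]
By \eqref{pot}, $C^{-1}\leq\Phi\leq C$ with $C$ \emph{independent of $L$}. By \eqref{test}, $\partial_t\Psi\geq\sigma_L$ and $-\Delta\Psi\leq C_L$. Lemma \ref{heat}(b) gives $\|\nabla\Psi\|_\infty\leq C_L(1+\|\rho_L\|_{n+1})$. Consequently
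\[
\partial_t\Phi\leq-(K_1+1)\sigma_L\Phi,\qquad\Delta\Phi\leq C_L\big(1+\|\rho_L(t)\|_{n+1}^2\big).
\]
By Proposition \ref{block}, the time integral of the last expression is at most $C_L$. Moreover,
\[
\int\Sigma_M\leq\eps_M:=\|\rho^0\|_1\sup_i\big(d_i\min\{1,i/M\}\big),
\]
and $\eps_M\to0$ because $d_i\to0$. For $M\geq L$, \eqref{flux} gives $J_M\leq K_1\sigma_LR_M+K_1(\sigma_M-\sigma_L)\rho$. Testing \eqref{tail} with $\Phi$, we obtain
\[
\sup_{t\leq T}\int R_M(t)+\iint\sigma_LR_M\leq C\int R_M(0)+C_L\eps_M+C\iint(\sigma_M-\sigma_L)\rho.
\]
Let $N\to\infty$ and then $M\to\infty$. The first term on the right tends to zero by dominated convergence, so the upper limit of the right-hand side is at most $C\sum_{j>L}b_j$. Since $C$ does not depend on $L$, letting $L\to\infty$ proves \eqref{tight}.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm1}]
Property \eqref{tight} holds along a subsequence, by Proposition \ref{moments} if $\gamma=0$ and by Proposition \ref{critical} if $\gamma>0$. Since $a_{ij}\leq C(i+j)$, \eqref{L2} and \eqref{A2} show that the right-hand side of the equation for $c_i^N$ is bounded in $L^1(\Omega_T)$. By Lemma \ref{heat}(d) and Proposition \ref{block}, a further subsequence satisfies $c_i^N\to c_i$ in $L^2(\Omega_T)$ and almost everywhere, for all $i$ and $T$.

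Every finite part of the reaction terms therefore converges in $L^1(\Omega_T)$. For $M\geq i$, the remainder of the loss term satisfies
\[
c_i^N\sum_{j\geq M}a_{ij}c_j^N\leq\kappa_i\sigma_i^NR_M^N,
\]
and it is small by \eqref{tight}. The remainder of $F_i$ is small by \eqref{A2} and the bound on the mass. By Fatou's lemma the same holds for $c$. Hence the right-hand sides converge in $L^1(\Omega_T)$, $c_i^N\to c_i$ in $C([0,T];L^1(\Omega))$, and Duhamel's formula holds for $c_i$. Finally, $\sigma^N\to\sigma$ in $L^1(\Omega_T)$ by \eqref{tight}, and Fatou's lemma gives \eqref{adm}.
\end{proof}

\begin{proof}[Proof of mass conservation in Theorem \ref{thm1}]
Let $c$ be any weak solution and take $k=2$. By \eqref{head} and \eqref{flux}, for $t\leq T$,
\[
\int\rho(t)\geq\int\rho^0-\int R_M(0)-K_1\iint\sigma R_M.
\]
We have $R_M\leq\rho$ and $R_M\to0$ almost everywhere as $M\to\infty$. By \eqref{L2} and dominated convergence, $\int\rho(t)\geq\int\rho^0$. The opposite inequality is contained in \eqref{adm}.
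\end{proof}

\section{Boundedness and uniqueness}\label{sec:bound}

In this section the assumptions of Theorem \ref{thm2} are in force. We first prove \eqref{bounded} for the truncated solutions, uniformly in $N$. Multiplying the estimate of Proposition \ref{moments} by $M^{k-1}$ and letting $M\to\infty$, we find
\begin{equation}\label{L1decay}
\sup_{t\leq T}\|c_i(t)\|_1\leq C_ki^{-k}\qquad\text{for all }i,k.
\end{equation}
We shall also use that $\partial_tc_i-d_i\Delta c_i\leq G_i$, where
\begin{equation}\label{gain}
G_i=C\sum_{j\leq i/2}(i-j)c_{i-j}c_j+C\sum_{j>i}j^{q+1}c_j.
\end{equation}

\begin{proposition}\label{nondeg}
If $\gamma=0$, then $\|c_i\|_{\infty,T}\leq C_ki^{-k}$ for all $i,k$.
\end{proposition}

\begin{proof}
Fix $k\geq q+3$ and put $X=1+\max_ii^k\|c_i\|_{\infty,T}$, which is finite for a truncated solution. By \eqref{gain}, $G_i\leq CX^2$.

For $s\leq1$, Lemma \ref{kato} with $L=\infty$ gives $e^{s\Delta}c_i\leq Cs^{\alpha-1}$, while \eqref{L1decay} gives $e^{s\Delta}c_i\leq C_ms^{-n/2}i^{-m}$ for every $m$. Take a geometric mean of the two bounds, with a small weight on the second, and then take $m$ large. This yields
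\[
e^{s\Delta}c_i\leq C_ks^{\alpha/2-1}i^{-2k}.
\]
Let $\tau=\delta i^{-k}X^{-1}$ with $\delta>0$ small. Duhamel's formula on $(\max\{0,t-\tau\},t)$ gives
\[
i^k\|c_i(t)\|_\infty\leq i^k\|c_i^0\|_\infty+C_ki^{-k}\tau^{\alpha/2-1}+Ci^k\tau X^2\leq C_k+C_k\delta^{-1}X^{1-\alpha/2}+C\delta X.
\]
We choose $\delta$ with $C\delta\leq1/2$ and conclude that $X\leq C_k$.
\end{proof}

\begin{proposition}\label{deg}
If $\gamma>0$, then $\|c_i\|_{\infty,T}\leq C_ki^{-k}$ for all $i,k$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix $1<p<\infty$. Interpolation between \eqref{pot} and \eqref{L1decay} shows that $\|P_1c_j\|_{p,T}$ decays faster than any power of $j$. Since $S_L\leq C\sum_jj^{q+1}c_j$, the norm $\|P_1S_L\|_{p,T}$ is bounded independently of $L$.

Let $\eta$ be as in Proposition \ref{block}. Put $L_0=0$ and, for $m\geq1$,
\[
D_m=d_1(1-\eta)^{m-1},\qquad L_m=\max\{i:d_i>D_{m+1}\}.
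\]
As $(d_i)$ is nonincreasing, \eqref{blockest} applies with $l=L_{m-1}$, $L=L_m$ and $D=D_m$. We also have $D_m\rho_{L_{m-1}}\leq\sigma_{L_{m-1}}$ and $\sigma_{L_m}\leq\sigma_{L_{m-1}}+D_m\rho_{L_m}$. Therefore
\[
\|\sigma_{L_m}\|_{p,T}\leq C\big(1+\|\sigma_{L_{m-1}}\|_{p,T}\big),\qquad\text{and so}\qquad\|\sigma_{L_m}\|_{p,T}\leq C^m.
\]
If $L_{m-1}<i\leq L_m$, then $D_m\geq d_i\geq C^{-1}i^{-\gamma}$, which means $m\leq C(1+\log i)$. Hence $\|c_i\|_{p,T}\leq Ci^A$, with $A$ and $C$ depending on $p$.

\textbf{Step 2.} We interpolate the last bound, for the exponent $2p$, with \eqref{L1decay}. It follows that $\|c_i\|_{p,T}\leq C_{k,p}i^{-k}$ for all $k$ and all $p<\infty$. By \eqref{gain}, $G_i$ satisfies the same estimates. For $p>1+n/2$, Lemma \ref{heat}(b) gives
\[
\|c_i\|_{\infty,T}\leq\|c_i^0\|_\infty+Cd_i^{-n/(2p)}\|G_i\|_{p,T}.
\]
The claim follows from \eqref{A3} and \eqref{data}.
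\end{proof}

\begin{proof}[Proof of boundedness in Theorem \ref{thm2}]
The bounds of Propositions \ref{nondeg} and \ref{deg} pass to the solution $c$ constructed in Section \ref{sec:exist}, which proves \eqref{bounded}. The right-hand sides of \eqref{sys} are then $O(i^{-k})$ in $L^\infty(\Omega_T)$ for every $k$. Away from $t=0$, the H\"older estimate for the heat equation has a constant which is polynomial in $1/d_i$. So the H\"older norms of the $c_i$ also decay faster than any power of $i$. Each right-hand side is therefore H\"older continuous, and Schauder theory shows that $c$ is classical for $t>0$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm2}]
Let $\tilde c$ be any weak solution with the same data. Put $m_i=\min\{c_i,\tilde c_i\}$ and $e_i=c_i-m_i$. We have $Q_i^+(\tilde c)\geq Q_i^+(m)$, and $\tilde c_i=m_i$ wherever $e_i>0$. Kato's inequality thus gives
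\[
\frac d{dt}\int e_i\leq\int\Big(Q_i^+(c)-Q_i^+(m)-e_i\sum_ja_{ij}c_j+m_i\sum_ja_{ij}(\tilde c_j-c_j)_++F_i(e)\Big).
\]
Multiply by $i$ and sum. All series converge absolutely, by \eqref{bounded} and because $m_i,e_i\leq c_i$. We have $\sum_iiF_i(e)=0$ and
\[
\sum_ii\big(Q_i^+(c)-Q_i^+(m)\big)=\sum_{i,j}ia_{ij}(e_ic_j+m_ie_j).
\]
Hence
\[
\frac d{dt}\int\sum_iie_i\leq\int\sum_{i,j}ia_{ij}m_i|c_j-\tilde c_j|\leq C\int\sum_jj|c_j-\tilde c_j|=2C\int\sum_jje_j.
\]
The last equality holds because both solutions have the same mass. Gronwall's lemma gives $e=0$, and the same equality then gives $\tilde c=c$.
\end{proof}

\section{Gelation}\label{sec:gel}

We now prove Theorem \ref{thm3}, with $T=1$. Fix an integer $b\geq3$ such that $\gamma b\geq4$ and $\eps b\geq3$, and let $X_0$ be a large integer. In this section $C$ is \emph{independent of $k$ and $X_0$}. For $k\geq0$ set
\[
X_{k+1}=X_k^{16},\qquad I_k=X_k^b,\qquad D_k=I_k^{-\gamma},\qquad\theta_k=D_kX_k^3,\qquad s_k=X_k^2I_{k+1}.
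\]
Let $m_k=s_k/I_k$, which is an integer. We call clusters of size $I_k$ the \emph{food} of level $k$, and clusters of the sizes $s_k+jI_k$, $0\leq j\leq m_k$, the \emph{seeds} of level $k$. These sizes are all distinct, since $I_{k+1}<s_k$ and $2s_k<I_{k+2}$. The only reactions are the following.
\begin{itemize}
\item A seed of level $k$ with $j<m_k$ absorbs food of level $k$, with $a_{s_k+jI_k,I_k}=\theta_ks_k$.
\item A seed of size $2s_k$ splits into two seeds of size $s_k$, at rate $X_k^4$.
\item Every seed of level $k$ disintegrates at rate $X_k$. A seed of size $i$ then gives $\lfloor i/I_{k+1}\rfloor$ clusters of size $I_{k+1}$, and the remainder becomes monomers.
\end{itemize}

Clearly \eqref{A1} holds. Each size $i\geq2$ is produced by fragmentation of finitely many sizes. For a seed of level $k$ and size $j$ we have $B_j\beta_{j1}\leq X_kI_{k+1}\leq j/X_k$. So \eqref{A2} holds as well.

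The only nonzero $\kappa_j$ are $\kappa_{I_k}\leq CX_k^3\leq CI_k^\eps$. The size $i$ of a seed of level $k$ lies between $X_k^{16b}$ and $X_k^{17b}$, and $\theta_k\leq1/X_k$. Hence $B_i\leq2X_k^4\leq i^\eps$, and $a_{i,I_k}\leq i^\lambda$ with $\lambda=1-1/(17b)$.

Next we choose where to place the seeds. For $z$ of mean zero let
\[
\|z\|_*=\sup\Big\{\int zv:\ \|\nabla v\|_2\leq1\Big\}=\|\nabla(-\Delta)^{-1}z\|_2.
\]

\begin{lemma}\label{sets}
Fix an open cube $E_{-1}\Subset\Omega$. If $X_0$ is large, there are sets $E_{-1}\supset E_0\supset E_1\supset\cdots$ with the following properties for $k\geq0$. The set $E_k$ is a union of disjoint open cubes of side $\ell_k=X_k^{1/4}D_k^{1/2}$, and
\begin{equation}\label{volume}
D_kX_k\leq|E_k|\leq2^nD_kX_k.
\end{equation}
Let $E_k'$ be the union of the concentric cubes of side $\ell_k/2$, and let $p_k$ and $q_k$ be the uniform probability densities on $E_k'$ and $E_k$. Then
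\begin{equation}\label{capacity}
\|p_k-q_{k-1}\|_*\leq CX_k^{-1/4}\log X_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_{-1}$ be the side of $E_{-1}$ and put $X_{-1}=1$. Divide each cube of $E_{k-1}$ into $h^n$ equal cells, and place a cube of side $\ell_k$ at the centre of each cell. The volumes of the new cubes add up to $V(h)=|E_{k-1}|(h\ell_k/\ell_{k-1})^n$. Since $n\geq2$,
\[
V(1)\leq|E_{k-1}|\,\ell_k^2/\ell_{k-1}^2\leq CX_{k-1}^{1/2}X_k^{1/2}D_k<D_kX_k.
\]
The least integer $h$ with $V(h)\geq D_kX_k$ therefore satisfies $V(h)\leq2^nD_kX_k<|E_{k-1}|$. In particular the new cubes fit into their cells. Their union $E_k$ satisfies \eqref{volume}.

Let $K$ be a cell and $K'\subset K$ the corresponding cube of $E_k'$. Join them by at most $C\log X_k$ concentric cubes, with consecutive sides in ratio at most $2$. As $n\geq2$, Poincar\'e's inequality on these cubes shows that the averages of $v$ over $K$ and $K'$ differ by at most
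\[
C\ell_k^{1-n/2}\log X_k\,\|\nabla v\|_{L^2(K)}.
\]
We average over the $|E_k|\ell_k^{-n}$ cells and use the Cauchy--Schwarz inequality. This gives $\|p_k-q_{k-1}\|_*\leq C\ell_k|E_k|^{-1/2}\log X_k$, and \eqref{capacity} follows from \eqref{volume}.
\end{proof}

The initial data are
\[
I_0c_{I_0}^0=p_0,\qquad s_kc_{s_k}^0=e^{-X_k}p_{k+1}\quad(k\geq0),
\]
and $c_i^0=0$ for all other $i$. Since $\|p_{k+1}\|_\infty$ and $s_k$ are bounded by fixed powers of $X_k$, conditions \eqref{A4} and \eqref{data} hold. For large $X_0$ we have $1\leq\int\rho^0\leq2$, and $\|\rho^0\|_{H^1(\Omega)'}\leq C$ by \eqref{capacity}.

A weak solution is obtained as in the proof of Theorem \ref{thm1}. Property \eqref{tight} is not needed here, because each $Q_i^-$ is a finite sum and $\sigma^N\to\sigma$ in $L^1$ follows from $d_i\to0$.

From now on $c$ is any weak solution. Let $u_k=I_kc_{I_k}$, and let $z_k$ be the mass density of the seeds of level $k$. Mass enters the group $u_0,z_0,\ldots,u_k,z_k$ through no reaction, and it leaves the group at least at the rate $X_kz_k$. Adding these finitely many equations gives
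\begin{equation}\label{seedmass}
X_k\iint z_k\leq2.
\end{equation}
The gain term in the equation for $u_k$ vanishes if $k=0$, and is at most $X_{k-1}z_{k-1}$ if $k\geq1$. By Proposition \ref{block} it lies in every $L^p(\Omega_1)$, $p<\infty$, so each $u_k$ is bounded on $\Omega_1$.

\begin{lemma}[The food stays in $E_k$]\label{local}
For $t\leq1$ we have $\int_{\Omega\setminus E_k}u_k(t)\leq C/X_k$.
\end{lemma}

\begin{proof}
Let $Y=u_0$ if $k=0$, and $Y=u_k+2s_{k-1}\sum_{j=0}^{m_{k-1}}c_{s_{k-1}+jI_{k-1}}$ if $k\geq1$. The only reaction which increases $Y$ is splitting, whose rate is $X_{k-1}^4=X_k^{1/4}$. All sizes in $Y$ are at least $I_k$. Thus
\[
\partial_tY\leq\Delta(aY)+X_k^{1/4}Y,\qquad0\leq a(x,t)\leq CD_k.
\]
Moreover, $Y(0)$ vanishes outside $E_k'$ and $\int Y(0)\leq2$.

Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $E_k'$ and to $1$ outside $E_k$, such that $|\nabla\chi|^2+|\Delta\chi|\leq C\ell_k^{-2}$. Then $\varphi=\exp(2X_k^{1/4}\chi)$ satisfies $D_k|\Delta\varphi|\leq C\varphi$. Gronwall's lemma gives $\int Y(t)\varphi\leq C\exp(X_k^{1/4})$. Hence $\int_{\Omega\setminus E_k}u_k(t)\leq C\exp(-X_k^{1/4})$.
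\end{proof}

\begin{proposition}[The food is consumed quickly]\label{food}
We have $\iint u_k\leq C/X_k$.
\end{proposition}

\begin{proof}
We omit the index $k$ from $u,X,I,D,\theta,s,m,q$. Let $M=X/D$ and $v=\min\{u,M\}$. Note that $\theta M=X^4$ is the splitting rate.

\textbf{Step 1.} Since $d_Iu^2\leq\sigma\rho$, estimate \eqref{L2} gives
\begin{equation}\label{above}
\iint(u-v)\leq\frac1M\iint u^2\leq\frac C{MD}=\frac CX.
\end{equation}
Test the equation for $u$ with $v$ and discard the loss term. By \eqref{seedmass}, we get $d_I\iint|\nabla v|^2\leq CM$, that is,
\begin{equation}\label{energy}
\|\nabla v\|_{L^2(\Omega_1)}\leq CX^{1/2}/D.
\end{equation}

\textbf{Step 2.} We follow a single line of descent among the seeds. Let $\mathcal L_j=\partial_t-d_{s+jI}\Delta$, and let $w_0,\ldots,w_m\geq0$ solve the linear Neumann problem
\begin{equation}\label{lineage}
\begin{cases}
\mathcal L_0w_0=-\theta m\,u\,w_0+X^4w_m,\\
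\mathcal L_jw_j=\theta m\,u\,(w_{j-1}-w_j),&0<j<m,\\
\mathcal L_mw_m=\theta m\,u\,w_{m-1}-X^4w_m,
\end{cases}
\end{equation}
with $w_0(0)=p_{k+1}$ and $w_j(0)=0$ for $j\geq1$. The coefficients are bounded, and $w=\sum_jw_j$ is a bounded probability density at each time. We claim that
\begin{equation}\label{generations}
G:=X^4\iint w_m\leq CX.
\end{equation}

Write $w_j=\sum_{g\geq0}w_j^g$, where $g$ counts the splittings. Precisely, $(w_j^g)_j$ solves \eqref{lineage} with the source $X^4w_m$ in the first line replaced by $X^4w_m^{g-1}$. Here $w_m^{-1}=0$, and only $w_0^0$ has a nonzero initial value. The numbers $\pi_g=\int\sum_jw_j^g(1)$ satisfy $\sum_g\pi_g=1$ and $\sum_gg\pi_g=G$.

The concentrations $c_{s+jI}$ solve \eqref{lineage} with that source doubled and with an additional loss at rate $X$. Their initial values are $s^{-1}e^{-X}w_j(0)$. By uniqueness for this linear system,
\[
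c_{s+jI}(t)=s^{-1}e^{-X(1+t)}\sum_g2^gw_j^g(t).
\]
The bound on the mass and Jensen's inequality now give
\[
2\geq\int z_k(1)\geq e^{-2X}\sum_g2^g\pi_g\geq e^{-2X}2^G,
\]
which proves \eqref{generations}.

Next, \eqref{lineage} implies
\[
\frac d{dt}\int\sum_j\frac jm\,w_j=\theta\int u\,(w-w_m)-X^4\int w_m.
\]
Hence $\theta\iint u(w-w_m)\leq1+G$. We also have $\theta\iint vw_m\leq G$, because $\theta v\leq X^4$. Therefore
\begin{equation}\label{seen}
\iint vw\leq\frac{1+2G}\theta\leq\frac C{DX^2}.
\end{equation}

\textbf{Step 3.} We replace $w$ by $q$ in \eqref{seen}. Summing \eqref{lineage} gives $\partial_tw=\Delta(aw)$ with $0\leq a\leq CD_{k+1}$. Thus
\[
\frac d{dt}\|w-q\|_*^2=-2\int aw(w-q)\leq\frac12\int aq^2\leq\frac{CD_{k+1}}{|E_k|}\leq CX^{-60}.
\]
Together with \eqref{capacity} for $k+1$, this yields $\|w(t)-q\|_*\leq CX^{-4}\log X$ for $t\leq1$. By \eqref{volume}, \eqref{energy} and \eqref{seen},
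\[
\int_0^1\!\!\int_{E_k}v=|E_k|\iint vq\leq CDX\Big(\frac1{DX^2}+\frac{X^{1/2}}D\,X^{-4}\log X\Big)\leq\frac CX.
\]
Adding \eqref{above} and the bound of Lemma \ref{local} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The conditions on the coefficients and the data, and the existence of a weak solution, were checked above. Only food, seeds and monomers are ever present. When a seed of level $k$ disintegrates, a fraction at most $I_{k+1}/s_k=X_k^{-2}$ of its mass becomes monomers. So \eqref{seedmass} gives $\int c_1(t)\leq2\sum_kX_k^{-2}$ for $t\leq1$. By \eqref{seedmass} and Proposition \ref{food},
\[
\iint\rho=\iint c_1+\sum_{k\geq0}\iint(u_k+z_k)\leq C\sum_{k\geq0}\frac1{X_k}\leq\frac C{X_0}.
\]
For $X_0$ large this is at most $1/2$, while $\int\rho^0\geq1$.
\end{proof}

\section{Applications}\label{sec:appl}

We close with three standard models. In the first two, any fragmentation which satisfies \eqref{A1}, \eqref{A2} and $B_i\leq Ci^q$ is allowed. One example is uniform binary breakage, $\beta_{ji}=2/(j-1)$ and $B_j=j^q$ for $j\geq2$, with $0\leq q<2$.

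\begin{example}[Linear kernels]\label{ex1}
Let $0<\inf d_i\leq\sup d_i<\infty$, with no monotonicity or convergence assumed. Every kernel with $a_{ij}\leq K(i+j)$ has bounded $\kappa_j$. This includes the additive kernel $i+j$ and the shear kernel $(i^{1/3}+j^{1/3})^3$. Here Theorem \ref{thm1} is the diffusive counterpart of the existence theorem of Ball and Carr \cite{BC90}.
\end{example}

\begin{example}[Brownian coagulation]\label{ex2}
Smoluchowski's model for colloids has
\[
d_i=i^{-1/3},\qquad a_{ij}=(d_i+d_j)(i^{1/3}+j^{1/3}).
\]
For $j\leq i$ we have $a_{ij}\leq4d_ji^{1/3}$, and hence $\kappa_j\leq4j^{-2/3}$. The case without fragmentation, in the whole space, is covered by \cite{HR07}.
\end{example}

\begin{example}[Becker--D\"oring equations]\label{ex3}
Here clusters gain or lose one monomer at a time, so $\kappa_j=0$ for $j\geq2$. Assume that $a_{i1}\leq Ki$, that $B_i=o(i)$, and that $(d_i)$ is nonincreasing and satisfies \eqref{A3} with any $\gamma\geq0$. Then $\kappa_1<\infty$ and \eqref{A2} holds.
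\end{example}

Theorems \ref{thm1} and \ref{thm2} apply to all three examples and give the following.

\begin{theorem}
In each of Examples \ref{ex1}--\ref{ex3}, in any dimension and for any data satisfying \eqref{A4}, system \eqref{sys} has a global mass conserving weak solution. If \eqref{data} holds, this solution is unique, is classical for $t>0$, and satisfies \eqref{bounded}.
\end{theorem}

\end{document}
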